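\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Can}{\mathfrak{C}}
\newcommand{\bb}{\partial_B}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Rational Embeddings of\\ Relatively Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finitely generated relatively hyperbolic group $G$ embeds into the asynchronous rational group $\R$ whenever its peripheral subgroups are virtually polycyclic, or more generally linear over number fields. This follows from an exact criterion. If the peripheral subgroups are torsion-free or residually finite, then the action of $G$ on its Bowditch boundary is rational if and only if each of them embeds into $\R$ with a wandering open set, and this happens if and only if $G$ has such an embedding. The proof stores the long peripheral steps of a relative geodesic, one inside another, in translates of the wandering sets.
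\end{abstract}

\tableofcontents

\section*{Introduction}

Write $\Can$ for the Cantor set $\{0,1\}^\omega$. A finite-state transducer reads a point of $\Can$ one digit at a time, and answers each digit with a finite, possibly empty, binary word. The homeomorphisms of $\Can$ that can be computed in this way make up the \newword{rational group} $\R$ of Grigorchuk, Nekrashevych and Sushchanski\u\i~\cite{GNS}. Belk, Bleak and Matucci~\cite{BBM} showed that $\R$ contains a copy of every hyperbolic group. We extend their theorem to relatively hyperbolic groups.

\begin{theorem}\label{thm:Embedding}
Let $G$ be a finitely generated group that is hyperbolic relative to subgroups $P_1,\ldots,P_k$. Suppose that each $P_i$ is linear over a number field or embeds into some $\Aut(F_n)$. Then $G$ embeds into~$\R$.
\end{theorem}

The case $k=0$ is the theorem of~\cite{BBM}. Since virtually polycyclic groups are linear over~$\Z$, Theorem~\ref{thm:Embedding} also covers all toral relatively hyperbolic groups, all CAT(0) groups with isolated flats~\cite{HK}, and the fundamental groups of all complete finite-volume manifolds of pinched negative curvature. The group $G$ itself may be far from linear: in Example~\ref{ex:NoQuotients} it has no nontrivial finite quotients and is not automatic.

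Two later papers are closest to this one. Belk, Bleak, Matucci and Zaremsky~\cite{BBMZ} embed every hyperbolic group into a contracting rational similarity group. They name relatively hyperbolic groups as a natural next case, and point out an obstacle to their method, which is that contraction forces all groups of germs to be virtually cyclic. Our actions are not required to be contracting. The recent preprint~\cite{CA} obtains embeddings into $\R$ from continuous asynchronous automatic structures. We use no automatic structure on the peripheral subgroups. This matters already for cusp groups, since a nilpotent group that is not virtually abelian has none~\cite[Chapter~8]{ECH}.

The embedding in~\cite{BBM} comes from a theorem about the Gromov boundary, and it is this theorem that has a sharp relative version. To state it we need three notions. The first is taken from~\cite{BBM}, and the second was introduced for Thompson's group $V$ by Bleak and Salazar-D\'iaz~\cite{BS}.

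\begin{definition}\label{def:Main}\quad
\begin{enumerate}
\item An action of a group $G$ on a compact metrizable space $X$ is \newword{rational} if there are a homomorphism $\varphi\colon G\to\R$ and a quotient map $\rho\colon\Can\to X$ with $\rho\circ\varphi(g)=g\circ\rho$ for all $g\in G$.
\item A group $G$ is \newword{demonstrable} if it acts on $\Can$ by elements of $\R$ with a \newword{wandering set}, i.e.\ a nonempty open set $U$ such that $gU\cap U=\emptyset$ for all $g\neq 1$.
\item A group has \newword{separable torsion} if each of its nontrivial elements of finite order survives in some finite quotient.
\end{enumerate}
\end{definition}

Demonstrable groups embed into $\R$. Torsion-free groups, virtually torsion-free groups and residually finite groups all have separable torsion. Our main result is the following criterion.

\begin{theorem}\label{thm:Main}
Let $G$ be a finitely generated group that is hyperbolic relative to infinite proper subgroups $P_1,\ldots,P_k$ with separable torsion. Then the following are equivalent:
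\begin{enumerate}
\item Each $P_i$ is demonstrable.
\item $G$ is demonstrable.
\item The action of $G$ on its Bowditch boundary $\bb G$ is rational.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:Examples} we check that $\Aut(F_n)$ and all finitely generated linear groups over number fields are demonstrable. These groups are residually finite. Peripheral subgroups of a finitely generated group are finitely generated~\cite{Osin1}, and finite ones may be discarded, so Theorem~\ref{thm:Embedding} follows. We also obtain the following corollary, whose compact case is in~\cite{BBM}.

\begin{corollary}
The fundamental group of a complete finite-volume Riemannian manifold of pinched negative curvature acts rationally on the sphere at infinity of the universal cover.
\end{corollary}
\begin{proof}
The group is hyperbolic relative to its cusp subgroups, which are finitely generated and virtually nilpotent, and its Bowditch boundary is this sphere~\cite{Bow1,Bow2}.
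\end{proof}

The main difficulty in Theorem~\ref{thm:Main} is that a relative geodesic is a word over an infinite alphabet, since it may take arbitrarily long steps $p\in P_i$. We store such a step, together with everything that follows it, as a single point $p\,u(\psi)$ of a Cantor set on which $P_i$ acts. Here $\psi$ encodes the rest of the geodesic, and $u$ places $\psi$ in the wandering set. A generator of $G$ will change a geodesic only as far as its first long step, and will change that step only by a bounded left multiplication, which a transducer for $P_i$ can perform.

In Section~\ref{sec:Addresses} we list the properties of a normal form that make this work, under the name of an \newword{address system}, and build the rational action. In Section~\ref{sec:Geometry} we construct an address system for a relatively hyperbolic group. We label geodesics by local distance data, an idea that goes back to Cannon~\cite{Cannon} and that underlies the atoms of~\cite{BBM}. We also record how ties between geodesics are broken, much as in the shortlex shellings of~\cite{CGR}. Finite-state descriptions of relative geodesics appear in~\cite{AC,Dussaule}, and other codings of the Bowditch boundary appear in~\cite{DY,MMW}.

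Two questions remain open here. We do not know whether the hypothesis on torsion can be removed from Theorem~\ref{thm:Main}. Also, while demonstrability of the $P_i$ is necessary for (2) and~(3), we do not know whether $G$ embeds into $\R$ as soon as each $P_i$ does, even when $G$ is a free product.

\numberwithin{theorem}{section}
\section{Background}

\subsection{Rational Sets and Functions}

A \newword{transducer} has finite input and output alphabets and a finite set of states, one of which is initial. Its current state and the next input symbol determine a finite output word and a new state.

Let $A$ and $B$ be finite alphabets, and let $E\subseteq A^\omega$ be closed. A function $f\colon E\to B^\omega$ is \newword{rational} if some transducer prints $f(\psi)$ on every input $\psi\in E$. Rational functions are continuous, and they are closed under composition. A transducer can look a bounded distance ahead, by delaying its work and keeping the unprocessed symbols in its state. In particular, a function that is rational on each piece of a finite clopen partition of $E$ is rational.

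The \newword{residuals} of $E$ are the sets $\{\psi\mid w\psi\in E\}$ for $w\in A^*$, and we call the closed set $E$ \newword{rational} if it has finitely many residuals. A clopen subset of a rational set is rational. The next statement is a version of results in~\cite[Section~2]{BBM}.

\begin{proposition}\label{prop:Coding}
Let $E$ be a nonempty rational set without isolated points. Then there is a rational homeomorphism $E\to\Can$ with rational inverse. Hence any action on $E$ by rational homeomorphisms is conjugate to an action on $\Can$ by elements of\/~$\R$.
\end{proposition}
\begin{proof}
For each nonempty residual, choose a complete binary prefix code for the symbols that can come next, using the empty word if the next symbol is forced. Runs of forced symbols have bounded length, since a run that repeats a residual gives an isolated point. Thus encoding symbol by symbol is a bijection $E\to\Can$. Both encoding and decoding need to remember only the current residual and part of one code word.
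\end{proof}

\begin{lemma}\label{lem:FiniteIndex}
If a group $P$ has a demonstrable subgroup $N$ of finite index, then $P$ is demonstrable.
\end{lemma}
\begin{proof}
Let $U$ be a wandering set for $N$, and let $T$ be a left transversal for $N$ containing~$1$. Then $P$ acts on $T\times\Can$ by $p(t,\psi)=(t',n\psi)$, where $pt=t'n$ with $t'\in T$ and $n\in N$. These maps are rational when $t$ is regarded as the first symbol of a string, and $\{1\}\times U$ is wandering.
\end{proof}

\subsection{Relatively Hyperbolic Groups}\label{subsec:RelHyp}

Let $G$ be a group with a finite symmetric generating set $S$. We write $|g|$ for the word length, $d_S$ for the left-invariant word metric, and $B_r$ for the ball $\{g\mid |g|\leq r\}$.

Suppose that $G$ is hyperbolic relative to $P_1,\ldots,P_k$; see \cite{Osin1,Hruska} for the equivalent definitions. The \newword{relative Cayley graph} $\Lambda$ is the Cayley graph of $G$ with respect to the disjoint union of $S$ and the sets $P_i\setminus\{1\}$. We write $d$ for its path metric, and the words ``geodesic'' and ``adjacent'' will refer to~$\Lambda$. We use two results of Osin.

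First, $\Lambda$ is hyperbolic \cite[Theorem~1.7]{Osin1}. Hence there is an integer $\delta\geq1$ such that any geodesics $x_0,\ldots,x_m$ and $y_0,\ldots,y_n$ with $x_0=y_0$ satisfy
\begin{equation}\label{eq:Thin}
d(x_j,y_j)\leq\delta\qquad\text{for }0\leq j\leq \max(m,n)-d(x_m,y_n).
\end{equation}
Indeed, the upper limit for $j$ is at most the Gromov product of $x_m$ and~$y_n$.

Second, by the bound on isolated components in \cite[Proposition~3.2]{Osin2}, there is an integer $\theta\geq1$ with the following property.
\begin{itemize}
\item[($*$)] Suppose that a closed path in $\Lambda$ consists of an edge labelled $p\in P_i$ and at most three geodesics. If no other edge of the path with label in $P_i$ lies in the same left coset of $P_i$, then $|p|\leq\theta$.
\end{itemize}
Applied to a path with two edges, this shows that $P_i\cap P_j\subseteq B_\theta$ for $i\neq j$.

A \newword{peripheral coset} is a set $Y=gP_i$. Let $\pi_Y(x)$ be the set of points of $Y$ nearest to $x$ in the metric $d$, and let $d_Y(x,y)$ be the $d_S$-diameter of $\pi_Y(x)\cup\pi_Y(y)$. Note that $d_Y$ satisfies the triangle inequality. A geodesic \newword{crosses} $Y$ if two of its vertices lie in~$Y$. The next two lemmas are forms of the bounded coset penetration property.

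\begin{lemma}\label{lem:Projection}
Let $Y$ be a peripheral coset and let $x,y\in G$.
\begin{enumerate}
\item If a geodesic from $x$ to $y$ crosses $Y$, then it does so by a single edge from $\pi_Y(x)$ to $\pi_Y(y)$.
\item If $d_Y(x,y)>\theta$, then every geodesic from $x$ to $y$ crosses~$Y$. In particular, $\pi_Y(x)$ has $d_S$-diameter at most~$\theta$.
\item $d_Y(x,y)\leq\theta\max\bigl(1,d_S(x,y)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) holds because any two points of $Y$ are adjacent, so that $d(x,y)\leq d(x,Y)+1+d(Y,y)$.

For (2), suppose that some geodesic $[x,y]$ does not cross $Y$, and let $a\in\pi_Y(x)$ and $b\in\pi_Y(y)$ be distinct. Geodesics $[x,a]$ and $[b,y]$ meet $Y$ only at $a$ and $b$, so $d_S(a,b)\leq\theta$ by~($*$). The case $x=y$ bounds the diameter of each projection, and therefore $d_Y(x,y)\leq\theta$.

For (3), it is enough to treat the case $d_S(x,y)=1$. If $x,y\in Y$ then $d_Y(x,y)=1$, and otherwise (2) applies.
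\end{proof}

\begin{lemma}\label{lem:Fellow}
Let $x_0,\ldots,x_m$ and $y_0,\ldots,y_n$ be geodesics from $o$ to $x$ and from $o$ to~$y$. Then $d_S(x_j,y_j)\leq3\delta\theta$ in each of the following cases:
\begin{enumerate}
\item $d_S(x,y)\leq1$ and $0\leq j\leq\min(m,n)$.
\item $0\leq j<m-d(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $d(x_j,y_j)\leq\delta$. This is immediate if $j=m=n$ in case~(1), and follows from \eqref{eq:Thin} otherwise. By Lemma~\ref{lem:Projection}(1), it therefore suffices to prove that $d_Y(x_j,y_j)\leq3\theta$ for every peripheral coset~$Y$.

A geodesic starting at $o$ can cross $Y$ only between distances $d(o,Y)$ and $d(o,Y)+1$ from~$o$. If $d(o,Y)\geq j$, then the segments from $o$ to $x_j$ and $y_j$ do not cross $Y$, so $d_Y(x_j,y_j)\leq2\theta$. If $d(o,Y)<j$, then the segments from $x_j$ to $x$ and from $y_j$ to $y$ do not cross $Y$, so $d_Y(x_j,y_j)\leq2\theta+d_Y(x,y)$. Finally, $d_Y(x,y)\leq\theta$. In case (1) this is Lemma~\ref{lem:Projection}(3). In case (2), a geodesic from $x$ to $y$ stays at distance greater than $j$ from $o$, so it misses~$Y$.
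\end{proof}

\subsection{The Bowditch Boundary}\label{subsec:Bowditch}

Suppose that the $P_i$ are infinite. Let $\widehat\Lambda$ be the Cayley graph of $(G,S)$ together with a \newword{cone vertex} $v_Y$ for each peripheral coset $Y$, joined to every point of $Y$ by an edge of length~$1/2$. This graph induces the metric $d$ on~$G$. The \newword{Bowditch boundary} $\bb G$ consists of the cone vertices and the Gromov boundary of~$\widehat\Lambda$. It has a compact metrizable topology with the following properties (see \cite[Sections~8 and~9]{Bow2} and~\cite{DY}). Here $\gamma_n$ denotes a geodesic in $\widehat\Lambda$ from $1$ to a point $\xi_n\in\bb G$.
\begin{enumerate}
\item[(B1)] If the $\gamma_n$ share initial segments of length tending to infinity with a geodesic ray from $1$ to $\xi$, then $\xi_n\to\xi$.
\item[(B2)] Suppose that each $\gamma_n$ contains the cone vertex $v$, and either ends there or leaves along an edge $e_n$. If no edge occurs infinitely often among the $e_n$, then $\xi_n\to v$.
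\item[(B3)] If $k\geq1$, then the cone vertices are dense.
\item[(B4)] Each $P_i$ acts properly discontinuously on $\bb G\setminus\{v_{P_i}\}$.
\end{enumerate}

\section{Rational Actions from Address Systems}\label{sec:Addresses}

This section uses no geometry. Throughout, $G$ is a group with a finite symmetric generating set $S$, and $P_1,\ldots,P_k$ are infinite subgroups.

\subsection{Address Systems}

Suppose that we are given the following data:
\begin{enumerate}
\item Integers $M\geq1$ and $\Theta>K\geq1$ with $P_i\cap P_j\subseteq B_\Theta$ for $i\neq j$, and a normal subgroup $N_i$ of finite index in each~$P_i$.
\item A set of \newword{letters}, each with a \newword{step} $t(a)\in G$. There are finitely many \newword{short} letters, whose steps lie in $B_\Theta$. The other letters are \newword{long}; they are the elements $p$ of the sets $P_i\setminus B_\Theta$, with $t(p)=p$. We extend $t$ multiplicatively to words.
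\item For each $g\in G$, an \newword{address} $\kappa(g)=w\#$, where $w$ is a word in the letters with $t(w)=g$, and $\#$ is an end symbol. Every nonempty suffix of an address must be an address.
\item A subset of $B_K\times G$, whose elements are called \newword{matched pairs}.
\end{enumerate}
The \newword{markers} are the elements of the disjoint union of the finite groups $P_i/N_i$, and the marker of a long letter $p\in P_i$ is $pN_i$. To form the \newword{head} of $g$, cut $\kappa(g)$ just after its first long letter and replace that letter by its marker. If there is no long letter, the head is $\kappa(g)$ itself. The \newword{window} of $g$ consists of the first $M$ symbols of its head, or the whole head if that is shorter. There are finitely many windows. A letter $a$ \newword{fits} $g$ if $a\,\kappa(g)$ is an address.

\begin{definition}\label{def:System}
These data form an \newword{address system} if the following hold:
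\begin{enumerate}
\item[(A1)] Whether $a$ fits $g$ depends only on $a$ and the window of~$g$. If one long letter from $P_i$ fits $g$, then all of them do.
\item[(A2)] For each $q\in P_i\setminus\{1\}$ we have $\kappa(q)=a_q\#$ for a single letter~$a_q$.
\item[(A3)] For all $s\in S$ and $g\in G$ there is a matched pair $(h,g')$ with
\[
\kappa(g)=v\,\kappa(g')\qquad\text{and}\qquad\kappa(sg)=v'\,\kappa(hg').
\]
Here each of $v,v'$ is empty or a short letter, and $v,v',h$ depend only on $s$ and the window of~$g$.
\item[(A4)] If $(h,g)$ is matched and $h\neq1$, then there are letters $a,b$ and a matched pair $(h',g')$ with
\[
\kappa(g)=a\,\kappa(g')\qquad\text{and}\qquad\kappa(hg)=b\,\kappa(h'g').
\]
Moreover:
\begin{enumerate}
\item[(i)] If $a$ is short, then $b$ depends only on $h$ and the window of~$g$.
\item[(ii)] If $a$ or $b$ is a long letter from $P_i$, then $h\in P_i$ and $h'=1$.
\item[(iii)] If $a$ is long, then $b=a_{ha}$.
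\end{enumerate}
\end{enumerate}
\end{definition}

Note that $a_q=q$ when $q$ is long, and that $h'=t(b)^{-1}h\,t(a)$ in~(A4). In the rest of this section we prove the following theorem.

\begin{theorem}\label{thm:SystemAction}
If $G$ has an address system and each $P_i$ is demonstrable, then $G$ is demonstrable.
\end{theorem}

\subsection{The Space of Strings}

Fix an action of each $P_i$ on $\Can$ by elements of $\R$, with a wandering set $U_i$, which we may take to be clopen. Let $Z_i$ be the set of strings $m\psi$ with $m\in P_i/N_i$ and $\psi\in\Can$. Then $P_i$ acts on $Z_i$ by the rational homeomorphisms $p(m\psi)=(pm)(p\psi)$. Let $W_i\subseteq Z_i$ consist of the strings for which $m$ is trivial and $\psi\in U_i$. The translates $pW_i$ are disjoint clopen sets, and we put
\[
Z_i^\circ=Z_i\setminus\bigcup_{p\in P_i\cap B_\Theta}pW_i
\qquad\text{and}\qquad
Z_i^\infty=Z_i\setminus\bigcup_{p\in P_i}pW_i.
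\]
The set $Z_i^\circ$ is clopen. Every marker in $P_i/N_i$ begins some string in $Z_i^\circ$, because every coset of $N_i$ contains a long letter. The set $Z_i^\infty$ is $P_i$-invariant, and is nonempty by compactness. Finally, let $Z_0^\circ=\#\Can$.

We will build two actions at once. In the \newword{pointed case}, let $I=\{0,\ldots,k\}$. In the \newword{boundary case}, let $I=\{1,\ldots,k\}$, and assume in addition that $k\geq1$ and that
\begin{itemize}
\item[(A5)] For each $i$, some address begins with a long letter from $P_i$ and contains a second long letter.
\end{itemize}
Consider all strings $w\zeta$, where $w$ is a word of short letters, $\zeta\in Z_i^\circ$ for some $i\in I$, and $w$ followed by the first symbol of $\zeta$ is a head. We call this the head of $w\zeta$. Let $\Omega$ be the closure of the set of these strings. The points added by taking the closure are infinite words of short letters, and they form a closed nowhere dense subset $\Omega_{\mathrm{short}}$. Every point of $\Omega$ has a window, defined as before, and this is the window of an element of~$G$. By (A1), it makes sense to ask whether a letter fits a point of~$\Omega$.

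\begin{lemma}\label{lem:Omega}
The set $\Omega$ is rational and has no isolated points. For $1\leq i\leq k$, the set $\Omega_i$ of points that the long letters from $P_i$ fit is nonempty and clopen in~$\Omega$.
\end{lemma}
\begin{proof}
The symbol $\#$ is a head, and so is every marker by~(A2). If $m$ is one of these symbols and $a_1,\ldots,a_n$ are short, then by (A1) and induction, $a_1\cdots a_nm$ is a head if and only if each $a_j$ fits the window that follows it. Thus the heads form a regular language. It follows that $\Omega$ has finitely many residuals at words of short letters. Its other residuals are residuals of finitely many clopen subsets of~$\Can$. The points $w\zeta$ are dense and none is isolated, so $\Omega$ has no isolated points.

Membership in $\Omega_i$ depends only on the window, so $\Omega_i$ is clopen. It is nonempty by (A2) in the pointed case and by (A5) in the boundary case.
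\end{proof}

By Proposition~\ref{prop:Coding}, we can choose rational homeomorphisms $u_i\colon\Omega_i\to W_i$ with rational inverses. Whenever a letter $a$ fits $\psi\in\Omega$, define
\[
\Phi_a(\psi)=\begin{cases}a\psi&\text{if $a$ is short},\\ p\,u_i(\psi)&\text{if $a=p\in P_i$ is long}.\end{cases}
\]
The first line is a concatenation, and the second uses the action of $P_i$ on~$Z_i$. Each $\Phi_a$ is a rational homeomorphism between clopen subsets of~$\Omega$. For $w=a_1\cdots a_n$, let $\Phi_w=\Phi_{a_1}\circ\cdots\circ\Phi_{a_n}$. Induction on $n$ gives the following.

\begin{lemma}\label{lem:Heads}
Suppose that $\psi\in\Omega$ and $z\in G$ have the same head. Then $\Phi_w(\psi)$ is defined if and only if $w\,\kappa(z)$ is an address, and in this case $\Phi_w(\psi)$ and $t(w)z$ have the same head.\qed
\end{lemma}

The space $\Omega$ is the disjoint union of the images of the $\Phi_a$, the sets $Z_i^\infty$ and, in the pointed case, the set $\#\Can$. Thus we can strip letters from a point of $\Omega$, by applying the maps $\Phi_a^{-1}$, until we reach $\#\Can$ or some $Z_i^\infty$. The resulting finite or infinite sequence of letters is the \newword{itinerary} of the point.

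\begin{lemma}\label{lem:Dense}
The points of the following three kinds form a dense subset of\/~$\Omega$:
\begin{enumerate}
\item Points $\Phi_w(\zeta)$ with $\zeta\in\#\Can$, which occur only in the pointed case.
\item Points $\Phi_w(\zeta)$ with $\zeta\in Z_i^\infty$.
\item Points whose itinerary contains infinitely many long letters.
\end{enumerate}
\end{lemma}
\begin{proof}
Any other point lies in the image of $\Omega_{\mathrm{short}}$ under some $\Phi_w$. These images are countably many nowhere dense sets, so the Baire category theorem applies.
\end{proof}

\subsection{The Transducers}

For each $s\in S$ we describe a transducer $T_s$. It looks $M$ symbols ahead, so that it knows the window of the unread input. It begins by finding the $v,v',h$ that (A3) assigns to this window. It reads $v$, prints $v'$, and stores $h\in B_K$. Then it follows these rules, where $\psi$ is the unread input:
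\begin{enumerate}
\item If $h=1$, print $\psi$.
\item If $h\neq1$ and $\psi=a\psi'$ with $a$ short, find the $b$ and $h'$ that (A4) assigns to $h$ and the window of~$\psi$. If $b$ is short, read $a$, print $b$, store $h'$ and continue. If $b$ is long, print $\Phi_b(\psi')$.
\item If $h\neq1$ and $\psi\in Z_i^\circ$ with $h\in P_i$, print $h\psi$ if this lies in $Z_i^\circ$. Otherwise $h\psi=q\,u_i(\psi')$ for unique $q\in P_i\cap B_\Theta$ and $\psi'\in\Omega_i$; in this case print $a_q\psi'$.
\end{enumerate}
In rule (3) the element $h^{-1}q$ is long, so $q\neq1$. In rule (2) a long $b$ equals $h\,t(a)$, so only finitely many such $b$ occur. Thus the instructions that print an infinite string involve finitely many rational functions on clopen sets, and $T_s$ has finitely many states.

\begin{lemma}\label{lem:Defined}
On each input from\/ $\Omega$, one of the rules always applies and the output is infinite. Thus $T_s$ is a rational function on\/~$\Omega$.
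\end{lemma}
\begin{proof}
Suppose first that the input has the same head as $g\in G$. By (A3), (A4) and induction, whenever the transducer consults the rules there is a matched pair $(h,g_1)$ such that $h$ is the stored element and $g_1$ has the same head as the unread input. Suppose that $h\neq1$. By (A4), this head is not~$\#$. If it is a marker in $P_i/N_i$, then $h\in P_i$ by (ii), and rule (3) applies. Otherwise rule (2) applies. If $b$ is long there, then $h'=1$, so $b$ fits $\psi'$ and $\Phi_b(\psi')$ is defined.

For an input in $\Omega_{\mathrm{short}}$, any finite part of the computation agrees with the computation for a nearby point that has a head, so again a rule always applies. Each use of a rule prints at least one symbol.
\end{proof}

Given $s\in S$ and $g\in G$, apply (A3) and then apply (A4) repeatedly until $h=1$. This process ends because addresses are finite, and it gives
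\[
\kappa(g)=w\,\kappa(z)\qquad\text{and}\qquad\kappa(sg)=w'\,\kappa(z)
\]
for some $z\in G$. We call $w$ and $w'$ the \newword{active prefixes}. By (ii), all of their letters are short except possibly the last ones.

\begin{lemma}\label{lem:Compute}
With this notation, the following hold:
\begin{enumerate}
\item $T_s\Phi_w(\psi)=\Phi_{w'}(\psi)$ for every $\psi\in\Omega$ with the same head as~$z$.
\item If $w=vp$ with $p\in P_i$ long, then $w'=v'a_{hp}$ for some $h\in P_i\cap B_K$, and $T_s(v\zeta)=v'(h\zeta)$ for every $\zeta\in Z_i^\infty$ that begins with the marker of~$p$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the input has the same head as $g$. So the transducer follows the process that defines the active prefixes, reading the letters of $w$ and printing those of $w'$, for as long as both are short.

Consider (1). If $w$ and $w'$ have no long letter, then rule (1) copies~$\psi$. If only $w'$ ends in a long letter $b$, then rule (2) prints $\Phi_b(\psi)$. If $w$ ends in a long letter $p$, then $w'$ ends in $a_{hp}$ by (iii), where $h$ is the element stored when $p$ is reached. The unread input is then $p\,u_i(\psi)$, and rule (3) prints $\Phi_{a_{hp}}(\psi)$ whether $a_{hp}$ is long or short. In (2), the transducer reaches $\zeta$ with the same $h$ stored, and prints $h\zeta$ since $h\zeta\in Z_i^\infty\subseteq Z_i^\circ$.
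\end{proof}

\subsection{The Relations}

\begin{proposition}\label{prop:Action}
The maps $T_s$ define an action of $G$ on\/ $\Omega$ by rational homeomorphisms.
\end{proposition}
\begin{proof}
Since $S$ is symmetric, it suffices to show that $T_s(\Omega)\subseteq\Omega$, and that $T_{s_n}\cdots T_{s_1}$ is the identity whenever $s_n\cdots s_1=1$. By continuity we need only consider the three kinds of points in Lemma~\ref{lem:Dense}. For each kind we give a formula for $T_s$, from which both claims follow. We use Lemma~\ref{lem:Heads} throughout.

\smallskip
\noindent\textit{First kind.} Let $\zeta\in\#\Can$ and $\kappa(g)=w\#$. By Lemma~\ref{lem:Compute}(1),
\begin{equation}\label{eq:First}
T_s\Phi_w(\zeta)=\Phi_{w'}(\zeta),\qquad\text{where }\kappa(sg)=w'\#.
\end{equation}
After applying $s_1,\ldots,s_n$ we return to the address of $g$, and hence to $\Phi_w(\zeta)$.

\smallskip
\noindent\textit{Second kind.} Consider $\Phi_w(\zeta)$ with $\zeta\in Z_i^\infty$. Let $p\in P_i$ be any element with $|p|>\Theta+K$ whose marker begins~$\zeta$. Then $wp\#$ is the address of some~$g$. Its active prefix is either a prefix of $w$ or the whole of $wp$. Using the corresponding part of Lemma~\ref{lem:Compute}, we obtain $h\in P_i\cap B_K$, equal to $1$ in the first case, such that
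\begin{equation}\label{eq:Second}
T_s\Phi_w(\zeta)=\Phi_{w'}(h\zeta),\qquad\text{where }\kappa(sg)=w'(hp)\#.
\end{equation}
The marker of $hp$ begins $h\zeta$. Since $N_i$ is infinite, we may choose $|p|>\Theta+nK$, and then we can apply \eqref{eq:Second} $n$ times. The result is a point $\Phi_{w''}(q\zeta)$ with $w''(qp)\#=\kappa(g)$. Thus $w''=w$ and $q=1$.

\smallskip
\noindent\textit{Third kind.} Such a point can be written as $\Phi_w(\zeta)$, where $\zeta\in Z_i^\circ$ for some $i\geq1$ and $w$ has more than $n$ long letters. Choose a long letter $p$ whose marker begins $\zeta$, and let $\kappa(g)=wp\#$. The active prefix of this address ends no later than the first long letter of $w$, so Lemma~\ref{lem:Compute}(1) gives
\begin{equation}\label{eq:Third}
T_s\Phi_w(\zeta)=\Phi_{w'}(\zeta),\qquad\text{where }\kappa(sg)=w'p\#.
\end{equation}
At most one long letter is lost in passing from $w$ to $w'$. So we can apply \eqref{eq:Third} $n$ times, and again we return to $\Phi_w(\zeta)$.
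\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SystemAction}]
We use the pointed case. By \eqref{eq:First}, an element $g$ with address $w\#$ maps the open set $\#\Can$ onto $\Phi_w(\#\Can)$. If $g\neq1$, then $w$ is nonempty, so every string in this image begins with a short letter or a marker. Thus $\#\Can$ is wandering, and we conclude by Lemma~\ref{lem:Omega} and Proposition~\ref{prop:Coding}.
\end{proof}

\section{Rational Actions of Relatively Hyperbolic Groups}\label{sec:Geometry}

Let $G$ and $P_1,\ldots,P_k$ be as in Theorem~\ref{thm:Main}. We keep the notation of Section~\ref{subsec:RelHyp}, and put
\[
K=3\delta\theta,\qquad M=2K+2,\qquad\Theta=(2K+1)\theta.
\]
Our goal is the following theorem, from which we deduce Theorem~\ref{thm:Main} in Section~\ref{subsec:Proof}.

\begin{theorem}\label{thm:SystemExists}
The group $G$ has an address system satisfying \textup{(A5)} in which the steps of each address trace a geodesic.
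\end{theorem}

\subsection{Choosing Geodesics}

We want all of our geodesics to a given vertex that take a long step in a coset $Y$ to leave $Y$ at the same point. A finite subgroup may permute the candidates for this point, and we use separable torsion to break the symmetry.

\begin{lemma}\label{lem:Choice}
There are normal subgroups $N_i$ of finite index in $P_i$, and a function $\chi$ choosing an element from each nonempty finite subset of $G$, such that $\chi(nA)=n\chi(A)$ whenever $n\in N_i$ and both $A$ and $nA$ are subsets of $P_i\setminus B_\theta$ of $d_S$-diameter at most $4K\theta$.
\end{lemma}
\begin{proof}
The group $P_i$ acts by left multiplication on its nonempty subsets of diameter at most $4K\theta$, with finitely many orbits and finite stabilizers. Since $P_i$ has separable torsion, some normal subgroup $N_i$ of finite index meets all of these stabilizers trivially. Choose an element from one set in each $N_i$-orbit, and extend equivariantly. The sets $P_i\setminus B_\theta$ are disjoint, so we can use these choices to define $\chi$ on their subsets of diameter at most $4K\theta$. Define $\chi$ arbitrarily on all other sets.
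\end{proof}

Fix a vertex $o\in G$, called the \newword{root}. The \newword{level} of $x$ is $\ell_o(x)=d(o,x)$, and a \newword{level set} is a nonempty finite set of vertices of the same level. If $A$ is a level set of level $n\geq1$, let $A^-$ be the set of vertices of level $n-1$ adjacent to a point of~$A$. This is again finite, since each of its points lies in $aS$ or in $\pi_{aP_i}(o)$ for some $a\in A$.

\begin{definition}
Define $c_o(A)\in A$ for each level set $A$ by induction on the level, with $c_o(\{o\})=o$ and
\[
c_o(A)=b\,\chi(b^{-1}A),\qquad\text{where }b=c_o(A^-).
\]
\begin{enumerate}
\item The \newword{parent} of a vertex $x\neq o$ is $c_o(\{x\}^-)$.
\item The \newword{exit} of a peripheral coset $Y$ is $c_o(\pi_Y(o))$.
\item The \newword{type} $\tau_o(x)$ consists of the function $h\mapsto\ell_o(xh)-\ell_o(x)$ on $B_K$, and the function $A\mapsto x^{-1}c_o(xA)$ on those $A\subseteq B_K$ for which $xA$ is a level set.
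\item The \newword{letter} at a vertex $x\neq o$ with parent $x'$ is $\lambda_o(x)=\bigl(\tau_o(x),\,x^{-1}x'\bigr)$. Its step is $x^{-1}x'$. It is short if its step lies in $B_\Theta$, and long otherwise. We also put $\lambda_o(o)=\#$.
\end{enumerate}
\end{definition}

There are finitely many types, and hence finitely many short letters. For $g\in G$, let $1=x_0,x_1,\ldots,x_n=g$ be the geodesic obtained by repeatedly taking parents with respect to the root $g$, and define
\[
\kappa(g)=\lambda_g(x_0)\,\lambda_g(x_1)\cdots\lambda_g(x_n).
\]
All of these constructions commute with left translation. So the word read along the path of parents from any vertex $x$ to a root $o$ is $\kappa(x^{-1}o)$, and in particular suffixes of addresses are addresses.

\begin{lemma}\label{lem:Exit}
Let $Y$ be a peripheral coset, and let $y\in Y$ satisfy $d_Y(y,o)>\theta$. Then $\{y\}^-=\pi_Y(o)$, so the parent of $y$ is the exit of~$Y$. In particular, a long step ends at the exit of the coset that it crosses.
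\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Projection}, every geodesic from $y$ to $o$ begins with an edge to $\pi_Y(o)$. Conversely, all points of $\pi_Y(o)$ have the same level and are adjacent to~$y$. A long step from $y$ that crosses $Y$ ends in $\pi_Y(o)$, so it forces $d_Y(y,o)>\Theta>\theta$.
\end{proof}

\subsection{Changing the Root}

We now give two situations in which the root can be moved without changing the letters near a given vertex. Both use the following observation, which is immediate from the inductive definition of~$c_o$.

\begin{lemma}\label{lem:Agree}
Let $o,o'\in G$ and $X\subseteq G$, and suppose that $\ell_o-\ell_{o'}$ is constant on~$X$. Let $X_0$ be the set of vertices of lowest level in~$X$. Suppose that
\begin{enumerate}
\item for $x\in X\setminus X_0$, the set $\{x\}^-$ is the same for both roots and lies in $X$, and
\item $c_o$ and $c_{o'}$ agree on the nonempty finite subsets of~$X_0$.
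\end{enumerate}
Then $c_o$ and $c_{o'}$ agree on all level sets contained in~$X$.\qed
\end{lemma}

\begin{proposition}\label{prop:Memory}
Suppose that $\kappa(o)$ and $\kappa(o')$ begin with the same $M$ letters. If $d(1,y)\leq K$, then $\lambda_o(y)=\lambda_{o'}(y)$ and $\ell_o(y)-\ell_o(1)=\ell_{o'}(y)-\ell_{o'}(1)$.
\end{proposition}
\begin{proof}
The two paths of parents from $1$ share the vertex $z=x_{2K+1}$, and $\tau_o(z)=\tau_{o'}(z)$. Let $F$ be the set of points of $zB_K$ at the level of~$z$. Since the types agree, $F$ is the same for both roots, and $c_o=c_{o'}$ on its subsets.

Let $d(1,y)\leq2K$. By Lemma~\ref{lem:Fellow}(2), every geodesic from $y$ to $o$ passes through $F$, so $\ell_o(y)=\ell_o(z)+d(y,F)$. Let $X$ be the union of all shortest paths to $F$ from such vertices~$y$. The level drops by one along each edge of such a path. Hence any geodesic from a point $x\in X$ to $o$ extends backwards to a geodesic from some such $y$, and so passes through~$F$. It follows that $\ell_o(x)=\ell_o(z)+d(x,F)$. It also follows that, for $x\notin F$, the set $\{x\}^-$ consists of the neighbors of $x$ that are closer to $F$, and these lie in~$X$.

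The same statements hold for $o'$, so Lemma~\ref{lem:Agree} applies to~$X$. If $d(1,y)\leq K$, then $y\notin F$, and both $yB_K$ and $\{y\}^-$ lie in~$X$. Thus $y$ has the same type and parent for both roots.
\end{proof}

The second situation is that of a long step, which hides everything beyond it except its marker.

\begin{proposition}\label{prop:Long}
Suppose that $\lambda_o(e)$ is long, with step $p\in P_i$. Let $Y=eP_i$, and let $y\in G$ satisfy $d_Y(e,y)\leq K\theta$.
\begin{enumerate}
\item We have $\ell_o(y)=\ell_o(e)+d(y,Y)$. If $y\in Y$, then the parent of $y$ is~$ep$.
\item Suppose that $\lambda_{o'}(e)$ is also long, with step $p'\in pN_i$. Then $\tau_o(y)=\tau_{o'}(y)$, and if $y\notin Y$ then $\lambda_o(y)=\lambda_{o'}(y)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Exit}, the exit of $Y$ is $f=ep$. Let $X=\{x\mid d_Y(e,x)\leq2K\theta\}$. For $x\in X$, every point of $\pi_Y(x)$ has $d_S$-distance greater than $\Theta-2K\theta=\theta$ from~$f$. So every geodesic from $x$ to $o$ crosses $Y$, and
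\[
\ell_o(x)=d(x,Y)+1+d(Y,o)=\ell_o(e)+d(x,Y).
\]
If $x\in Y$, then $\{x\}^-=\pi_Y(o)$ by Lemma~\ref{lem:Exit}. This proves~(1). If $x\notin Y$, then $\{x\}^-$ consists of the neighbors $x'$ of $x$ that are closer to~$Y$. These satisfy $\pi_Y(x')\subseteq\pi_Y(x)$, so they lie in~$X$.

In the situation of (2), the same statements hold for $o'$, with exit $f'=ep'$. Let $A$ be a nonempty subset of $X\cap Y$. Then $f^{-1}A$ and $(f')^{-1}A$ are subsets of $P_i\setminus B_\theta$ of diameter at most $4K\theta$, and they differ by the element $(f')^{-1}f\in N_i$. By Lemma~\ref{lem:Choice},
\[
c_{o'}(A)=f'\chi\bigl((f')^{-1}A\bigr)=f\chi(f^{-1}A)=c_o(A).
\]
Thus Lemma~\ref{lem:Agree} applies to~$X$. Since $yB_K\subseteq X$ by Lemma~\ref{lem:Projection}(3), statement (2) follows.
\end{proof}

Taking $y=e$ in (2), we see that a long letter is determined by its step. Also, each $q\in P_i\setminus\{1\}$ is adjacent to $1$, so $\kappa(q)$ consists of one letter with step $q$, followed by~$\#$. We may therefore identify the long letters with the elements of the sets $P_i\setminus B_\Theta$, and (A2) holds. Markers, heads and windows are now defined as in Section~\ref{sec:Addresses}.

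\begin{corollary}\label{cor:Exchange}
Let $p,p',p''\in P_i$ be long letters with $p'\in pN_i$. If $wpv$ and $p''v'$ are addresses, then so is $wp'v'$.
\end{corollary}
\begin{proof}
Let $wpv=\kappa(o)$ and $v'=\kappa(z)$, and put $e=t(w)$, $Y=eP_i$ and $o'=ep'z$. With respect to $o'$, the word read from $ep'(p'')^{-1}$ is $p''v'$. By Lemma~\ref{lem:Exit}, the vertex $ep'$ is the exit of $Y$ for $o'$, and so it is also the parent of~$e$. Each vertex $y$ that precedes $e$ on the path of parents from $1$ to $o$ satisfies $y\notin Y$ and $e\in\pi_Y(y)$, so $d_Y(e,y)\leq\theta$. By Proposition~\ref{prop:Long}(2), it has the same letter for both roots. Thus $\kappa(o')=wp'v'$.
\end{proof}

\begin{corollary}\label{cor:Window}
Let $y\in B_K$. Then $\ell_g(y)-\ell_g(1)$ and $\tau_g(y)$ depend only on $y$ and the window of~$g$. The same is true of $\lambda_g(y)$ if $\ell_g(y)>\ell_g(1)$, or if $\ell_g(y)=\ell_g(1)$ and $\kappa(g)$ begins with a short letter.
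\end{corollary}
\begin{proof}
A window that ends in $\#$ determines $g$, and Proposition~\ref{prop:Memory} covers windows made of $M$ short letters. Otherwise the window is a word $w$ followed by a marker in $P_i/N_i$. Put $e=t(w)$ and $Y=eP_i$. Then $e\in\pi_Y(1)$, so $d_Y(e,y)\leq d_Y(1,y)\leq K\theta$, and Proposition~\ref{prop:Long} applies to both $y$ and~$1$. Under either of the extra hypotheses we have $\ell_g(y)>\ell_g(e)$, and hence $y\notin Y$.
\end{proof}

\subsection{Verifying the Axioms}

Declare $(h,g)$ to be matched if, with respect to the root $g$, the vertices $1$ and $h^{-1}$ have the same level and their paths of parents are within $d_S$-distance $K$ of each other at every level. The words read along these two paths are $\kappa(g)$ and~$\kappa(hg)$.

\begin{proof}[Proof of Theorem~\ref{thm:SystemExists}]
We have already checked (A2).

\smallskip
\noindent(A1) A letter $a$ fits $g$ if and only if $\lambda_g\bigl(t(a)^{-1}\bigr)=a$, and the vertex $t(a)^{-1}$ is adjacent to~$1$. So the first statement follows from Proposition~\ref{prop:Memory} if the window consists of $M$ short letters. It follows from Corollary~\ref{cor:Exchange} if the window ends in a marker, and it is trivial if the window ends in~$\#$. For the second statement, apply Corollary~\ref{cor:Exchange} to the addresses $p\#$ and $p''\kappa(g)$, with $p'=p$.

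\smallskip
\noindent(A3) Take $g$ as the root and let $y=s^{-1}$. By Lemma~\ref{lem:Fellow}(1), the paths of parents from $1$ and $y$ are within $d_S$-distance $K$ at every common level. The difference $\ell_g(y)-\ell_g(1)$ is $0$, $1$ or $-1$, and by Corollary~\ref{cor:Window} it is determined by the window.
\begin{itemize}
\item If it is $0$, let $v$ and $v'$ be empty and let $h=s$.
\item If it is $1$, let $v$ be empty, $v'=\lambda_g(y)$ and $h=t(v')^{-1}s$. The window determines $v'$ by Corollary~\ref{cor:Window}.
\item If it is $-1$, let $v=\lambda_g(1)$, let $v'$ be empty and let $h=s\,t(v)$.
\end{itemize}
In each case $\bigl(h,t(v)^{-1}g\bigr)$ is matched. Since $h\in B_K$, the letter that occurs has a step of length at most $K+1\leq\Theta$, so it is short.

\smallskip
\noindent(A4) Let $(h,g)$ be matched with $h\neq1$, and let $y=h^{-1}$. The distinct vertices $1$ and $y$ have the same level, so neither is the root. Put $a=\lambda_g(1)$ and $b=\lambda_g(y)$. Passing to the two parents and translating by $t(a)^{-1}$ gives the matched pair $(h',g')$. Statement (i) is part of Corollary~\ref{cor:Window}.

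Suppose that $a=p\in P_i$ is long, and apply Proposition~\ref{prop:Long}(1) with $e=1$ and $Y=P_i$. Since $y$ has the level of $1$, it lies in $P_i$ and its parent is~$p$. Thus $h\in P_i$, $h'=1$ and $t(b)=hp$. If $b$ is long, the same argument applies to the matched pair $(h^{-1},hg)$. This proves~(ii). Finally, when $a=p$ is long, $g$ and $p$ have the same window, so $\tau_g(y)=\tau_p(y)$. Hence $b=\lambda_p(y)=a_{hp}$, which proves~(iii).

\smallskip
\noindent(A5) Since $P_i$ is proper, it has a left coset $Y$ disjoint from~$P_i$. Since $Y$ is infinite, we can choose a root $o\in Y$ with $d_Y(1,o)>\Theta+2\theta$. Let $f$ be the exit of~$P_i$. A geodesic from $1$ to $f$ misses $Y$, so $d_Y(f,o)>\Theta+\theta$. Hence the path of parents from $f$ crosses $Y$ by a long step. By Lemma~\ref{lem:Exit}, any $e\in P_i$ with $d_S(e,f)>\Theta$ has parent $f$, so $\kappa(e^{-1}o)$ is the required address.
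\end{proof}

\subsection{Proof of Rationality}\label{subsec:Proof}

It remains to compare the action from Section~\ref{sec:Addresses} with the action on the Bowditch boundary.

\begin{proposition}\label{prop:BoundaryMap}
Suppose that $k\geq1$ and that each $P_i$ is demonstrable. Let $\Omega$ be the space obtained from our address system in the boundary case. Then there is a continuous $G$-equivariant surjection $\rho\colon\Omega\to\bb G$.
\end{proposition}
\begin{proof}
Let $\psi\in\Omega$, and let $w$ be a finite prefix of its itinerary. The domain of $\Phi_w$ is open and nonempty, so it contains a point with a head. By Lemma~\ref{lem:Heads}, the word $w$ is a prefix of an address. Thus the steps of the itinerary trace a geodesic from~$1$. We regard it as a geodesic in $\widehat\Lambda$, realizing each step in a fixed way as an edge or as a pair of cone edges.

If the itinerary is infinite, let $\rho(\psi)$ be the endpoint of this ray. Otherwise $\psi=\Phi_w(\zeta)$ with $\zeta\in Z_i^\infty$, and we let $\rho(\psi)$ be the cone vertex of $t(w)P_i$. In this case $wp\#$ is an address for some long $p\in P_i$, so the path remains geodesic when extended to $\rho(\psi)$. Note that $\rho\circ\Phi_w=t(w)\circ\rho$ on the domain of $\Phi_w$, for every word~$w$.

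To prove continuity, let $\psi_n\to\psi$. The image of each $\Phi_w$ is open, so any finite prefix of the itinerary of $\psi$ is a prefix of that of $\psi_n$ for large~$n$. If the itinerary of $\psi$ is infinite, then $\rho(\psi_n)\to\rho(\psi)$ by~(B1). Otherwise $\psi=\Phi_w(\zeta)$ with $\zeta\in Z_i^\infty$, and for large $n$ we have $\psi_n=\Phi_w(\zeta_n)$ with $\zeta_n\in Z_i^\circ$ and $\zeta_n\to\zeta$. The geodesic for $\psi_n$ ends at $\rho(\psi)$ if $\zeta_n\in Z_i^\infty$, and leaves $\rho(\psi)$ along the edge to $t(w)p$ if $\zeta_n\in pW_i$. Each $pW_i$ is closed and misses $\zeta$, so it contains $\zeta_n$ for only finitely many~$n$. Thus $\rho(\psi_n)\to\rho(\psi)$ by~(B2).

It suffices to check equivariance on the dense set from Lemma~\ref{lem:Dense}. In \eqref{eq:Second}, the points $\Phi_w(\zeta)$ and $\Phi_{w'}(h\zeta)$ map to the cone vertices of $gP_i$ and $sgP_i$. In \eqref{eq:Third} we have $t(w')=s\,t(w)$, so the two points map to $t(w)\rho(\zeta)$ and $s\,t(w)\rho(\zeta)$.

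Finally, the image of $\rho$ is closed and $G$-invariant, and it contains each $v_{P_i}$ because $Z_i^\infty$ is nonempty. By (B3), it is all of~$\bb G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Theorems~\ref{thm:SystemAction} and~\ref{thm:SystemExists} show that (1) implies (2), and the converse follows by restricting the action.

If $k\geq1$, then (1) implies (3) by Propositions~\ref{prop:Coding}, \ref{prop:Action} and~\ref{prop:BoundaryMap}, since a continuous surjection between compact metrizable spaces is a quotient map. If $k=0$, then $\bb G$ is the Gromov boundary and (3) is proved in~\cite{BBM}.

Suppose that (3) holds, with $\varphi$ and $\rho$ as in Definition~\ref{def:Main}. Since $P_i$ is proper, there is a point $\xi\neq v_{P_i}$ in~$\bb G$. By (B4), its stabilizer $F$ in $P_i$ is finite, and it has an open neighborhood $O$ with $pO\cap O=\emptyset$ for all $p\in P_i\setminus F$. By separable torsion, some subgroup $N$ of finite index in $P_i$ meets $F$ trivially. Then $\rho^{-1}(O)$ is a wandering set for the action of $N$ through~$\varphi$. By Lemma~\ref{lem:FiniteIndex}, $P_i$ is demonstrable, which proves~(1).
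\end{proof}

\section{Examples}\label{sec:Examples}

In this section we supply the demonstrable groups needed for Theorem~\ref{thm:Embedding}.

\subsection{Actions on Finite Words}

\begin{lemma}\label{lem:Words}
Let $P$ be a group acting on a regular language $L$, so that some word has trivial stabilizer. Suppose that for each $s$ in a symmetric generating set there is a transducer sending $w\#\psi$ to $(s\cdot w)\#\psi$ for all $w\in L$ and $\psi\in\Can$. Then $P$ is demonstrable.
\end{lemma}
\begin{proof}
The closure $E$ of $L\#\Can$ is rational and has no isolated points. Suppose that the transducer for $s$ has finite output on a point of~$E$. This point does not contain $\#$, and it has two distinct prefixes that give the same output, the same state of the transducer, and the same state of an automaton for~$L$. Completing both prefixes by the same suffix gives two words of $L$ with the same image under $s$, which is impossible. So each transducer defines a rational function on $E$, and by continuity these give an action of $P$ on~$E$. If $w$ has trivial stabilizer, then $w\#\Can$ is wandering.
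\end{proof}

\subsection{The Groups}

The first construction uses arithmetic with carries, as in the work of Brunner and Sidki~\cite{BrSi} on $\mathrm{GL}_n(\Z)$.

\begin{proposition}
Every finitely generated linear group over a number field is demonstrable.
\end{proposition}
\begin{proof}
By restriction of scalars, such a group $P$ lies in $\mathrm{GL}_n(\Z[1/m])$ for some $n$ and some $m\geq2$. It acts by left multiplication on the nonzero $n\times n$ matrices over $\Z[1/m]$, and the identity matrix has trivial stabilizer. Each of these matrices has a unique expansion
\[
(-m)^e\sum_{j=0}^r(-m)^jD_j,\qquad e\in\Z,\quad D_0\neq0,\quad D_r\neq0,
\]
where the digits $D_j$ are matrices with entries in $\{0,\ldots,m-1\}$. We encode it as the word $D_0\cdots D_r$ followed by $|e|$ copies of the sign of~$e$. These words form a regular language.

Fix a finite symmetric generating set, and write a generator as $(-m)^{-c}A$ with $A$ integral. To multiply by $A$, start with the carry matrix $Q=0$. On reading a digit $D$, write $AD+Q=D'-mQ'$ with $D'$ a digit and $Q'$ integral, print $D'$, and carry~$Q'$. The carries are bounded because $m\geq2$. When the digits end, print the expansion of the last carry.

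This produces at most $r+1+C$ digits, for a constant $C$ that serves for all generators. Since the same bound applies to the inverse generator, the expansion of the product has at least $r+1-C$ digits. So at most $2C$ of the printed digits are superfluous zeros at the two ends. With a bounded delay, the transducer can omit these zeros and make the resulting bounded correction to~$e$. Now apply Lemma~\ref{lem:Words}.
\end{proof}

\begin{proposition}
The group $\Aut(F_n)$ is demonstrable.
\end{proposition}
\begin{proof}
It acts on the regular language of $n$-tuples of reduced words separated by commas, and the standard basis has trivial stabilizer. By Cooper's bounded cancellation lemma~\cite{Cooper}, for each automorphism $\alpha$ there is a constant $C$ such that, whenever $uv$ is reduced, at most $C$ letters of the reduced word $\alpha(u)$ cancel in $\alpha(u)\alpha(v)$. So a transducer can apply $\alpha$ letter by letter while holding back at most $C$ letters of output. Now apply Lemma~\ref{lem:Words}.
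\end{proof}

\begin{example}\label{ex:NoQuotients}
The preprint~\cite{OpenAI} constructs a hyperbolic group that is not residually finite. By~\cite{KW}, it follows that there is a non-elementary hyperbolic group $H$ with no nontrivial finite quotients. By \cite[Theorem~1.1]{AMO}, for any finitely generated group $P$, some quotient $G$ of $H$ is hyperbolic relative to a copy of~$P$. Let $P$ be the integral Heisenberg group. Then $G$ embeds into $\R$ by Theorem~\ref{thm:Embedding}. Having no nontrivial finite quotients, it is neither linear nor a group of synchronous automata. It is also not automatic, since it coarsely retracts onto $P$ by Lemma~\ref{lem:Projection}(3), so that its Dehn function is at least cubic.\qed
\end{example}

\begin{thebibliography}{99}

\bibitem{AC} Y.~Antol\'in and L.~Ciobanu, \emph{Finite generating sets of relatively hyperbolic groups and applications to geodesic languages}, Trans. Amer. Math. Soc. \textbf{368} (2016).

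\bibitem{AMO} G.~Arzhantseva, A.~Minasyan and D.~Osin, \emph{The SQ-universality and residual properties of relatively hyperbolic groups}, J. Algebra \textbf{315} (2007).

\bibitem{BBM} J.~Belk, C.~Bleak and F.~Matucci, \emph{Rational embeddings of hyperbolic groups}, J. Comb. Algebra \textbf{5} (2021), 123--183.

\bibitem{BBMZ} J.~Belk, C.~Bleak, F.~Matucci and M.~C.~B.~Zaremsky, \emph{Hyperbolic groups satisfy the Boone--Higman conjecture}, arXiv:2309.06224.

\bibitem{BS} C.~Bleak and O.~Salazar-D\'iaz, \emph{Free products in R.~Thompson's group $V$}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem{Bow1} B.~H.~Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. \textbf{77} (1995).

\bibitem{Bow2} B.~H.~Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem{BrSi} A.~M.~Brunner and S.~Sidki, \emph{The generation of $\mathrm{GL}(n,\Z)$ by finite state automata}, Internat. J. Algebra Comput. \textbf{8} (1998).

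\bibitem{Cannon} J.~W.~Cannon, \emph{The combinatorial structure of cocompact discrete hyperbolic groups}, Geom. Dedicata \textbf{16} (1984).

\bibitem{CGR} D.~B.~Cohen, C.~Goodman-Strauss and Y.~Rieck, \emph{Strongly aperiodic subshifts of finite type on hyperbolic groups}, Ergodic Theory Dynam. Systems \textbf{42} (2022).

\bibitem{Cooper} D.~Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra \textbf{111} (1987).

\bibitem{DY} F.~Dahmani and A.~Yaman, \emph{Symbolic dynamics and relatively hyperbolic groups}, Groups Geom. Dyn. \textbf{2} (2008).

\bibitem{Dussaule} M.~Dussaule, \emph{Local limit theorems in relatively hyperbolic groups I: rough estimates}, Ergodic Theory Dynam. Systems \textbf{42} (2022).

\bibitem{ECH} D.~B.~A.~Epstein, J.~W.~Cannon, D.~F.~Holt, S.~V.~F.~Levy, M.~S.~Paterson and W.~P.~Thurston, \emph{Word Processing in Groups}, Jones and Bartlett, 1992.

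\bibitem{GNS} R.~I.~Grigorchuk, V.~V.~Nekrashevych and V.~I.~Sushchanski\u\i, \emph{Automata, dynamical systems, and groups}, Proc. Steklov Inst. Math. \textbf{231} (2000).

\bibitem{Hruska} G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem{HK} G.~C.~Hruska and B.~Kleiner, \emph{Hadamard spaces with isolated flats}, Geom. Topol. \textbf{9} (2005).

\bibitem{KW} I.~Kapovich and D.~T.~Wise, \emph{The equivalence of some residual properties of word-hyperbolic groups}, J. Algebra \textbf{223} (2000).

\bibitem{MMW} K.~Mann, J.~F.~Manning and T.~Weisman, \emph{Topological stability of relatively hyperbolic groups acting on their boundaries}, arXiv:2402.06144.

\bibitem{OpenAI} OpenAI, \emph{A torsion-free hyperbolic group that is not residually finite}, preprint (2026), \texttt{github.com/openai/math}.

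\bibitem{Osin1} D.~V.~Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. \textbf{179} (2006).

\bibitem{Osin2} D.~V.~Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. \textbf{167} (2007).

\bibitem{CA} \emph{Rational embeddings of continuous automatic groups}, preprint (2026), arXiv:2612.37102.

\end{thebibliography}

\end{document}
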